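\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\re{\mathbb{R}}
\def\div{\operatorname{div}}
\def\huz{H^1_0(\Omega)}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}

\title[An $N$-dimensional equation with a singular divergence term]{Sharp thresholds and an alternative\\ for an $N$-dimensional elliptic equation\\ with a singular first order divergence term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, in dimension $N\ge2$, the problem
\[
-\div(A(x)\nabla u)=-\div\phi(u)-\div g\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
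\]
where $\phi$ blows up at $0$, the model being $\phi(s)=|s|^{-\gamma}e_1$. For $N=1$, Giachetti, Mart\'inez-Aparicio, Murat and Petitta proved that a limit of approximate solutions is either zero or a weak solution, and that a bounded $g$ never admits a weak solution. We show that both statements are false for every $N\ge2$, and we determine what replaces them.

We first prove a weighted $L^1$ estimate of the singular term. It gives an alternative which holds separately on almost every segment parallel to $e_1$. We then find two sharp thresholds for the model problem in a cylinder. Some $g\in L^p$ admits a weak solution if and only if $\gamma(3-4/p)<1$, and the solutions of the truncated problems tend to zero for every $g\in L^p$ if and only if $\gamma(2-2/p)\ge1$. For bounded data the critical exponents are thus $1/3$ and $1/2$. The non-existence results hold for measurable coefficients and general singularities, and the solutions are obtained by a self-similar construction.

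Finally, for the Laplacian in a cylinder, we pass to the limit. If one weak solution exists, then all the approximations from below converge to the same function. It is almost everywhere different from zero, and it solves the equation up to a flux concentrated on its zero set.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Setting of the problem}

Let $\Omega\subset\re^N$ be a bounded open set, $A$ a bounded coercive matrix and $g\in L^2(\Omega)^N$. We consider the problem
\begin{equation}\label{pb}
\begin{cases}
-\div(A(x)\nabla u)=-\div\phi(u)-\div g&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\phi:\re\setminus\{0\}\to\re^N$ is continuous and $|\phi(s)|\to+\infty$ as $s\to0$. The model case is
\begin{equation}\label{model}
\phi(s)=|s|^{-\gamma}e_1,\qquad\gamma>0 .
\end{equation}
As in \cite{GMMP1}, a \emph{weak solution} is a function $u\in\huz$ with $\phi(u)\in L^2(\Omega)^N$ which satisfies the equation in the sense of distributions. The natural way to look for one is to replace $\phi$ by bounded functions $\phi_n$. The corresponding solutions $u_n$ are bounded in $\huz$, and the whole difficulty lies in the term $\phi_n(u_n)$.

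\medskip
\noindent{\bf Earlier results and some references}

If $\phi$ is continuous on all of $\re$, problem \eqref{pb} has a renormalized solution in any dimension \cite{BGDM}. Singularities at $u=0$ in terms of order zero have a large literature; see \cite{CRT,BO} and the survey \cite{OP}.

The singular divergence term was studied by Giachetti, Mart\'inez-Aparicio, Murat and Petitta \cite{GMMP1} for $N=1$. In the model case they proved in particular that:
\begin{itemize}
\item[(a)] every weak limit of $u_n$ is either identically zero or a weak solution;
\item[(b)] if $g$ is bounded, there is no weak solution, whatever $\gamma>0$;
\item[(c)] some $g\in L^2$ admits a weak solution if and only if $\gamma<1$.
\end{itemize}
Their recent paper \cite{GMMP2} extends (b) and (c) to an $L^m$ framework, again for $N=1$. The proofs of (a) and (b) rest on the first integral $au'=\phi(u)+g+c$. The Introduction of \cite{GMMP1} and Section 2 of \cite{GMMP2} point out that for $N>1$ no estimate of $\phi_n(u_n)$ is available and that the passage to the limit is open. Only radial and separated-variable cases are announced in \cite{GMMP1}. We know of no other result for $N\ge2$.

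\medskip
\noindent{\bf Two sharp thresholds}

In the model case our answer is the following.

\begin{theorem}\label{main}
Let $N\ge2$ and $\Omega=(0,L)\times\omega$, where $\omega\subset\re^{N-1}$ is a bounded Lipschitz domain. Let $A=I$, let $\phi$ be given by \eqref{model}, and let $2\le p\le\infty$. Denote by $u_n$ a solution of \eqref{pb} with $\phi$ replaced by $\min(|s|^{-\gamma},n)\,e_1$.
\begin{itemize}
\item[(i)] There exists $g\in L^p(\Omega)^N$ for which \eqref{pb} has a weak solution if and only if
\[
\gamma\,(3-4/p)<1 .
\]
\item[(ii)] If $\gamma\,(2-2/p)\ge1$, then $u_n\to0$ in $\huz$ for every $g\in L^p(\Omega)^N$. If $\gamma\,(2-2/p)<1$, there exists $g\in L^p(\Omega)^N$ for which the whole sequence $u_n$ converges weakly in $\huz$ to a function which is different from zero almost everywhere.
\end{itemize}
\end{theorem}

For $p=2$ both thresholds are equal to $1$, as in (c). For $p=\infty$, part (i) says that (b) remains true exactly when $\gamma\ge1/3$. When $1/3\le\gamma<1/2$, there is a bounded $g$ for which the limit of $u_n$ is neither zero nor a weak solution, so (a) fails as well. Theorem \ref{main} follows from the four results described below, of which the first three hold in greater generality.

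\medskip
\noindent{\bf An alternative}

Let $\phi$ be parallel to $e_1$, with $\Omega$ and $A$ arbitrary. We bound $\phi_n(u_n)$ in $L^1$ with a weight which measures the size of $u_n$ on each segment parallel to $e_1$ (Lemma \ref{weight}). As a consequence, on almost every maximal such segment, either the limit $u$ vanishes identically or $\phi(u)$ is locally integrable (Theorem \ref{alt}). Both cases can occur for the same $u$.

\medskip
\noindent{\bf Non-existence}

For any $\Omega$, $A$ and vector-valued $\phi$, there is no weak solution when $g\in L^p$ and $|\phi|^{3-4/p}$ is non-integrable on both sides of $0$ (Theorem \ref{nonex}). Combining the same computation with the weighted estimate gives the exponent $2-2/p$ for the limits of approximations (Theorem \ref{collapse}). The test functions are of the renormalized type used in \cite{BGDM}.

\medskip
\noindent{\bf An associated Hamilton--Jacobi equation}

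For the Laplacian in a cylinder, integration in the direction $e_1$ turns \eqref{pb} into a viscous Hamilton--Jacobi equation. This device is classical for one-dimensional conservation laws; see \cite{BSTT} for a version with measures. Here it gives a comparison principle with respect to $\phi$. We deduce a necessary and sufficient condition for $\phi_n(u_n)$ to be bounded in the dual of the natural energy space. Under this condition the whole sequence converges, and its limit is characterized by a principle of least flux (Theorem \ref{select}).

\medskip
\noindent{\bf Existence of solutions}

The reason for (b) is that a solution with bounded $g$ can cross zero only upwards. For $N\ge2$ we build solutions which cross zero downwards on a Cantor set (Theorem \ref{exist}). To reverse the sign of a bump, we cut it into many small bumps and reverse these group by group, by the same procedure at a smaller scale. The construction is in the spirit of the counterexamples to the Sard property of Whitney \cite{W} and of Alberti, Bianchini and Crippa \cite{ABC}, although it uses none of their results.

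\medskip
\noindent{\bf Concluding remarks and comments}

Except in Theorem \ref{nonex}, the singular part of $\phi$ has a fixed direction. Sharpness and the identification of the limit are proved for the Laplacian in cylinders. We do not know whether the measure $\nu^*$ of Theorem \ref{select} can be non-zero, and we do not study the multiplicity of weak solutions.

\medskip
\noindent{\bf Notation}

We write $x=(t,x')\in\re\times\re^{N-1}$, and $y$ is the first component of $x'$. We denote by $\one_E$ the characteristic function of $E$, and we agree that $1/\infty=0$ and $0\cdot\infty=0$. Constants $C$ never depend on $n$. For $j\ge1$ we set
\[
h_j(s)=\min\big(1,(j|s|-1)^+\big).
\]

\section{Assumptions and definitions}

\subsection{Assumptions}

Throughout, $N\ge2$, $\Omega\subset\re^N$ is bounded and open, and
\begin{gather}
A\text{ is measurable},\quad A(x)\xi\cdot\xi\ge\alpha|\xi|^2,\quad|A(x)\xi|\le\Lambda|\xi|,\quad\alpha>0,\label{hA}\\
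g\in L^p(\Omega)^N,\quad 2\le p\le\infty,\label{hg}\\
\phi:\re\setminus\{0\}\to\re^N\text{ is continuous},\quad|\phi(s)|\to+\infty\text{ as }s\to0.\label{hphi}
\end{gather}
When dealing with approximations we assume more precisely that
\begin{equation}\label{hdir}
\begin{cases}
\phi=\varphi\,e_1,\quad\varphi:\re\to[0,+\infty]\text{ is continuous},\quad\varphi(0)=+\infty,\\
\varphi\text{ is bounded on }\{|s|\ge\delta\}\text{ for every }\delta>0.
\end{cases}
\end{equation}

\begin{defin}\label{weak}
A \emph{weak solution} of \eqref{pb} is a function $u\in\huz$, with $u\ne0$ a.e.\ and $\phi(u)\in L^2(\Omega)^N$, such that
\begin{equation}\label{wf}
\int_\Omega(A\nabla u-g)\cdot\nabla\chi=\int_\Omega\phi(u)\cdot\nabla\chi\qquad\forall\chi\in\huz .
\end{equation}
\end{defin}

\subsection{Approximations}\label{approx}

The first notion below is that of \cite{GMMP1}, with a bound at infinity added.

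\begin{defin}
Assume \eqref{hdir}. A sequence of bounded continuous functions $\varphi_n\ge0$ is a \emph{reasonable approximation} of $\varphi$ if $\varphi_n(s_n)\to\varphi(s)$ whenever $s_n\to s$, and if $\sup_n\sup_{|s|\ge\delta}\varphi_n(s)<+\infty$ for every $\delta>0$. It is an \emph{approximation from below} if, in addition, each $\varphi_n$ is uniformly continuous and $\varphi_n\le\varphi$.
\end{defin}

A reasonable approximation converges uniformly on compact subsets of $\re\setminus\{0\}$. In the model case, $\min(\varphi,n)$ and $\varphi/(1+\varphi/n)$ are approximations from below.

Let $\varphi_n$ be a reasonable approximation, let $A_n$ satisfy \eqref{hA} with fixed $\alpha$ and $\Lambda$, and let $g_n$ be bounded in $L^2(\Omega)^N$. By Schauder's theorem there exists $u_n\in\huz$ with
\begin{equation}\label{pbn}
\int_\Omega(A_n\nabla u_n-g_n)\cdot\nabla\chi=\int_\Omega\varphi_n(u_n)\,\partial_t\chi\qquad\forall\chi\in\huz .
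\end{equation}
From now on $u_n$ is any such solution. Since $\varphi_n(u_n)\partial_tu_n$ is the $t$-derivative of a function of $\huz$, the choice $\chi=u_n$ gives
\begin{equation}\label{energy}
\alpha\int_\Omega|\nabla u_n|^2\le\int_\Omega g_n\cdot\nabla u_n .
\end{equation}
Thus $u_n$ is bounded in $\huz$, and $A_n\nabla u_n-g_n$ is bounded in $L^2(\Omega)^N$.

\subsection{Chords and tubes}

A \emph{chord} is a connected component of $\Omega\cap(\re\times\{x'\})$. ``Almost every chord'' means every chord whose $x'$ lies outside a null set. A \emph{tube} is a set
\[
T=\{(t,x'):\ x'\in B,\ t_-(x')<t<t_+(x')\}\subset\Omega,
\]
where $B\subset\re^{N-1}$ is an open ball and $t_-<t_+$ are Lipschitz on $\overline B$. The tube is \emph{full} if the graphs of $t_-$ and $t_+$ lie in $\partial\Omega$. We will sometimes assume that
\begin{equation}\label{hdom}
\text{up to a null set, $\Omega$ is a countable union of full tubes.}
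\end{equation}
This holds for cylinders and for convex sets. It also holds for $C^1$ domains. Indeed, by the area formula almost every chord then meets $\partial\Omega$ transversally, and the implicit function theorem applies at its ends.

\section{An a priori estimate and an alternative}

The following estimate replaces the one-dimensional bound of \cite[Lemma 3.1]{GMMP1}.

\begin{lemma}[{\bf Weighted estimate}]\label{weight}
Assume \eqref{hdir}, and let $u_n$ be as in Subsection \ref{approx}. Fix a tube $T$, an integer $j$, and $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$. Set
\begin{equation}\label{zn}
z_n(x')=\eta(x')\int_{t_-(x')}^{t_+(x')}h_j(u_n(t,x'))\,dt .
\end{equation}
Then $z_n$ is bounded in $H^1_0(B)\cap L^\infty(B)$, and
\begin{equation}\label{west}
\int_T\varphi_n(u_n)\,z_n\,dx\le C .
\end{equation}
\end{lemma}

\begin{proof}
The map $(s,x')\mapsto(t_-+s(t_+-t_-),x')$ is bi-Lipschitz from $(0,1)\times B$ onto $T$, and integration in $s$ is a bounded operator on $H^1((0,1)\times B)$. Hence
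\[
I_n(t,x')=\int_{t_-(x')}^th_j(u_n(s,x'))\,ds
\]
is bounded in $H^1(T)\cap L^\infty(T)$, and $z_n$ is bounded in $H^1_0(B)\cap L^\infty(B)$. The function
\[
\chi_n=(t-t_-)\,z_n-(t_+-t_-)\,\eta\,I_n
\]
vanishes on $\partial T$. Extended by zero, it is therefore bounded in $\huz$. Moreover $\partial_t\chi_n=z_n-(t_+-t_-)\eta\,h_j(u_n)$, so \eqref{pbn} gives
\[
\int_T\varphi_n(u_n)z_n=\int_T(A_n\nabla u_n-g_n)\cdot\nabla\chi_n+\int_T(t_+-t_-)\,\eta\,\varphi_n(u_n)h_j(u_n).
\]
The first term on the right is bounded by \eqref{energy}. The second is bounded because $h_j$ vanishes near $0$.
\end{proof}

\begin{theorem}[{\bf Alternative}]\label{alt}
Assume \eqref{hdir}, let $u_n$ be as in Subsection \ref{approx}, and let $u$ be the weak limit in $\huz$ of a subsequence. Then for almost every chord $\Gamma$:
\begin{itemize}
\item either $u=0$ a.e.\ on $\Gamma$,
\item or $\varphi(u)\in L^1_{\rm loc}(\Gamma)$, and in particular $u\ne0$ a.e.\ on $\Gamma$.
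\end{itemize}
If \eqref{hdom} holds, $L^1_{\rm loc}(\Gamma)$ can be replaced by $L^1(\Gamma)$.
\end{theorem}

\begin{proof}
We may assume that $u_n\to u$ a.e. Let $z$ be defined by \eqref{zn} with $u$ in place of $u_n$. By Fubini's theorem and dominated convergence, $z_n\to z$ a.e.\ in $B$. Fatou's lemma and \eqref{west} then give $\int_T\varphi(u)z<+\infty$.

Let $j\to\infty$ and let $\eta$ increase to $1$ along a sequence. We obtain that, for a.e.\ $x'\in B$, either $u(\cdot,x')=0$ a.e.\ on $(t_-(x'),t_+(x'))$ or $\varphi(u(\cdot,x'))$ is integrable on this interval.

Apply this to the countably many tubes $I\times B$ with rational endpoints, centre and radius whose closure lies in $\Omega$. Every compact subset of a chord is contained in one of them, and the first assertion follows. Under \eqref{hdom}, almost every chord is a section of one of countably many full tubes, which gives the second.
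\end{proof}

\begin{remark}\label{dead}
The alternative cannot be made global. In the model case with $\gamma<1$, $\Omega=(0,L)\times\omega$ and $A_n=I$, take any $d\in H^1_0(\omega)$ with $d\ge0$. Take also $v(t)=(t(L-t))^\lambda$ with $\frac12<\lambda<\frac1{2\gamma}$, and set
\[
u=\min(v(t),d(x')),\qquad\varphi_n=\min(\varphi,n),\qquad g_n=\nabla u-(\varphi_n(u)-\varphi_n(d))\,e_1 .
\]
Since $\varphi_n(d)e_1$ is divergence free, $u_n=u$ solves \eqref{pbn}. Since $0\le\varphi_n(u)-\varphi_n(d)\le\varphi(v)\in L^2$, the sequence $g_n$ converges strongly in $L^2(\Omega)^N$. The limit $u$ vanishes exactly on the chords above $\{d=0\}$. \qed
\end{remark}

\section{Non-existence results}

Both theorems of this section come from one inequality.

\begin{lemma}\label{level}
Assume \eqref{hA} and \eqref{hg}. Let $u$ be a weak solution of \eqref{pb}, or a solution of \eqref{wf} for a bounded continuous $\phi$. Let $D$ be either $\Omega$ or a full tube. Let $\psi\in H^1(D)\cap L^\infty(D)$ be non-negative and, if $D$ is a tube, vanish for $x'$ near $\partial B$. Let $k\ge0$ be a bounded Borel function with compact support in $(0,+\infty)$. Then
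\begin{multline}\label{lev}
\int_0^\infty k(s)\int_{D\cap\{u>s\}}\phi(s)\cdot\nabla\psi\,dx\,ds\\
\le\|k\|_{L^1}\int_D\big(|\phi(u)\cdot\nabla\psi|+|A\nabla u-g|\,|\nabla\psi|\big)+\frac1{4\alpha}\int_Dk(u)|g|^2\psi .
\end{multline}
If $\div g\in L^1(\Omega)$, the last term can be replaced by $\|k\|_{L^1}\int_D(|\div g|\,\psi+|g|\,|\nabla\psi|)$.
\end{lemma}

\begin{proof}
The functions $K(s)=\int_0^sk$ and $R(s)=\int_0^sk\phi$ are bounded and Lipschitz, and they vanish at $0$. If $D$ is a full tube, $u$ has zero trace on its two ends. In both cases $K(u)\psi$ and the components of $R(u)\psi$ thus belong to $H^1_0(D)$. In particular
\[
\int_Dk(u)\,\phi(u)\cdot\nabla u\;\psi=\int_D\psi\div R(u)=-\int_DR(u)\cdot\nabla\psi .
\]
Taking $\chi=K(u)\psi$ in \eqref{wf}, we get
\[
\int_DR(u)\cdot\nabla\psi=\int_DK(u)\big(\phi(u)-A\nabla u+g\big)\cdot\nabla\psi+\int_Dk(u)(g-A\nabla u)\cdot\nabla u\;\psi .
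\]
By Fubini's theorem the left-hand side is that of \eqref{lev}. Since $0\le K\le\|k\|_{L^1}$ and $(g-A\xi)\cdot\xi\le|g|^2/(4\alpha)$, inequality \eqref{lev} follows. If $\div g\in L^1(\Omega)$, we use instead $A\nabla u\cdot\nabla u\ge0$ and
\[
\int_Dk(u)\,g\cdot\nabla u\;\psi=-\int_DK(u)\,(\psi\div g+g\cdot\nabla\psi).\qedhere
\]
\end{proof}

\begin{theorem}[{\bf Non-existence of weak solutions}]\label{nonex}
Assume \eqref{hA}--\eqref{hphi}. Problem \eqref{pb} has no weak solution if
\begin{equation}\label{c3}
\int_0^1|\phi(s)|^{3-4/p}\,ds=\int_{-1}^0|\phi(s)|^{3-4/p}\,ds=+\infty .
\end{equation}
It has no weak solution either if $\div g\in L^1(\Omega)$.
\end{theorem}

\begin{proof}
Let $u$ be a weak solution. After replacing, if necessary, $u$, $g$, $\phi(s)$ by $-u$, $-g$, $-\phi(-s)$, there is $\delta_0\in(0,1)$ with $\mu=|\{u>\delta_0\}|>0$. For $e\in\{\pm e_1,\dots,\pm e_N\}$ set
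\[
E_e=\{s\in(0,1):\ \phi(s)\cdot e\ge|\phi(s)|/\sqrt N\}.
\]
These $2N$ sets cover $(0,1)$. For $r\ge0$ and $0<\eps<\delta\le\delta_0$, let $F=E_e\cap(\eps,\delta)$. We apply Lemma \ref{level} with $D=\Omega$, $\psi=x\cdot e+\sup_\Omega|x|$ and $k=|\phi|^r\one_F$.

Assume \eqref{c3} and take $r=2-4/p$. Choose $e$ such that $\int_{E_e}|\phi|^{r+1}=+\infty$. Since $r/2+2/p=1$, H\"older's inequality gives
\begin{equation}\label{abs}
\frac\mu{\sqrt N}\int_F|\phi|^{r+1}\le C\int_F|\phi|^r+C\,\|\phi(u)\|_{L^2}^r\|g\|_{L^p}^2,
\end{equation}
with $C$ independent of $\eps$ and $\delta$. Fix $\delta$ so small that $|\phi|\ge2C\sqrt N/\mu$ on $(0,\delta)$. The first term on the right is then absorbed by the left-hand side, and letting $\eps\to0$ gives a contradiction.

If $\div g\in L^1(\Omega)$, take $r=0$. Then \eqref{abs} holds without its last term, for each $e$. With the same choice of $\delta$ we get $|E_e\cap(\eps,\delta)|=0$ for each $e$, which is impossible.
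\end{proof}

\begin{theorem}[{\bf Convergence to zero}]\label{collapse}
Assume \eqref{hdir} and \eqref{hdom}, and let $u_n$ be as in Subsection \ref{approx}. If $g_n$ is bounded in $L^p(\Omega)^N$ and
\begin{equation}\label{c2}
\int_0^1\varphi(s)^{2-2/p}\,ds=\int_{-1}^0\varphi(s)^{2-2/p}\,ds=+\infty,
\end{equation}
then $u_n\rightharpoonup0$ weakly in $\huz$. The same holds, without \eqref{c2}, if $\div g_n$ is bounded in $L^1(\Omega)$.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1.} Suppose that a subsequence converges weakly and a.e.\ to some $u\not\equiv0$. The change $u_n(t,x')\mapsto-u_n(-t,x')$ preserves the hypotheses, with $\varphi_n(-s)$ in place of $\varphi_n(s)$. We may thus assume that $u^+\not\equiv0$.

By \eqref{hdom} there are a full tube $T$ and $\delta_0>0$ such that $|T\cap\{u>\delta_0\}|>0$ and $\varphi\ge1$ on $(0,\delta_0)$. Take $j\ge2/\delta_0$. Let $z_n$ be given by \eqref{zn} and let $z$ be its a.e.\ limit, with $\eta$ chosen so that
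\[
\mu=\int_{T\cap\{u>\delta_0\}}z\,dx>0 .
\]

\noindent{\bf Step 2.} Let $r=1-2/p$ and $0<\eps<\delta\le\delta_0$. We apply Lemma \ref{level} to $u_n$ with
\[
D=T,\qquad\psi=(t-\min t_-)\,z_n,\qquad k=\varphi^r\one_{(\eps,\delta)} .
\]
Since $\partial_t\psi=z_n$, the left-hand side of \eqref{lev} is at least
\[
\int_\eps^\delta\varphi^r\varphi_n\,ds\ \int_{T\cap\{u_n>\delta_0\}}z_n\,dx,
\]
and the lower limit of this quantity is at least $\mu\int_\eps^\delta\varphi^{r+1}$. By Lemma \ref{weight} and \eqref{energy}, the factor of $\|k\|_{L^1}$ in \eqref{lev} is bounded.

For large $n$ we have $\varphi\le2\varphi_n$ on $[\eps,\delta]$. Also $\psi\le Cz_n^r$, because $z_n$ is bounded. Since $r+2/p=1$, estimate \eqref{west} gives
\[
\int_Tk(u_n)|g_n|^2\psi\le C\int_T(\varphi_n(u_n)z_n)^r|g_n|^2\le C\,\|g_n\|^2_{L^p}\le C .
\]
Letting $n\to\infty$, we obtain
\[
\mu\int_\eps^\delta\varphi^{r+1}\le C\int_\eps^\delta\varphi^r+C,
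\]
with $C$ independent of $\eps$ and $\delta$. Fixing $\delta$ small and letting $\eps\to0$, we contradict \eqref{c2}.

If $\div g_n$ is bounded in $L^1(\Omega)$, the choice $k=\one_{(\eps,\delta)}$ gives $\mu\int_\eps^\delta\varphi\le C(\delta-\eps)$. This contradicts $\varphi(0)=+\infty$.
\end{proof}

\section{An associated Hamilton--Jacobi equation and the passage to the limit}\label{sec5}

In this section and in the next one,
\begin{equation}\label{cyl}
\Omega=(0,L)\times\omega,\quad\omega\subset\re^{N-1}\text{ is a bounded Lipschitz domain},\quad A_n=A=I,\quad g_n=g .
\end{equation}
Formally, a suitable primitive $W$ of $u$ in $t$ satisfies $-\Delta W+\varphi(\partial_tW)=F$, where $F$ depends only on $g$. It satisfies Neumann conditions at $t=0$ and $t=L$, and a Dirichlet condition on the lateral boundary. This leads us to the space
\[
V=H^1(\Omega)\cap L^2(0,L;H^1_0(\omega)),\qquad\|\psi\|_V=\|\nabla\psi\|_{L^2},
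\]
and to the isometry $G:V'\to V$ defined by
\[
\int_\Omega\nabla Gw\cdot\nabla\psi=\langle w,\psi\rangle\qquad\forall\psi\in V.
\]
Up to a function depending only on $g$, the primitive $W$ is $-G\varphi(u)$.

\begin{defin}\label{adm}
A pair $(u,w)\in\huz\times V'$ is \emph{admissible} if
\begin{gather}
\int_\Omega(\nabla u-g)\cdot\nabla\chi=\langle w,\partial_t\chi\rangle\qquad\forall\chi\in\huz\text{ with }\partial_t\chi\in V,\label{a1}\\
\langle w,\psi\rangle\ge\int_\Omega\varphi(u)\,\psi\qquad\forall\psi\in V,\ \psi\ge0.\label{a2}
\end{gather}
\end{defin}

If $u$ is a weak solution, $(u,\varphi(u))$ is admissible. For any admissible pair, \eqref{a2} shows that $\varphi(u)\in L^1_{\rm loc}(\Omega)$, so that $u\ne0$ a.e. It also shows that $\nu=w-\varphi(u)$ defines a non-negative element of $H^{-1}(\Omega)$. We recall that such an element is a Radon measure which does not charge sets of zero capacity, and that it acts on $\huz$ by integration of quasi-continuous representatives (see \cite{BB}).

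\begin{theorem}[{\bf Selection of the least flux}]\label{select}
Assume \eqref{hg}, \eqref{hdir} and \eqref{cyl}. Let $\varphi_n$ be an approximation of $\varphi$ from below, and let $u_n$ solve \eqref{pbn}.
\begin{itemize}
\item[(i)] If there is no admissible pair, then $\|\varphi_n(u_n)\|_{V'}\to+\infty$.
\item[(ii)] If there is an admissible pair, for instance if \eqref{pb} has a weak solution, then there is a unique admissible pair $(u^*,w^*)$ such that $Gw^*\le Gw$ for every admissible pair $(u,w)$. For the whole sequence,
\[
u_n\rightharpoonup u^*\text{ weakly in }\huz,\qquad\varphi_n(u_n)\to w^*\text{ strongly in }V' .
\]
The function $u^*$ is different from zero a.e., and
\[
-\Delta u^*=-\partial_t\big(\varphi(u^*)+\nu^*\big)-\div g\quad\text{in }\mathcal D'(\Omega),
\]
where $\nu^*\ge0$ is a measure concentrated on the zero set of the quasi-continuous representative of $u^*$.
\end{itemize}
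\end{theorem}

In particular $u^*$ does not depend on the sequence $\varphi_n$. The proof rests on the following lemma.

\begin{lemma}[{\bf Comparison}]\label{comp}
If $(u_1,w_1)$ and $(u_2,w_2)$ in $\huz\times V'$ satisfy \eqref{a1}, then
\begin{equation}\label{prim}
\partial_tG(w_2-w_1)=u_1-u_2 .
\end{equation}
Under the hypotheses of Theorem \ref{select}, every admissible pair $(u,w)$ satisfies $G\varphi_n(u_n)\le Gw$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} Let $Z=G(w_2-w_1)$. Take $\chi=\sin(l\pi t/L)\,\xi(x')$, where $l\ge1$ and $\xi$ is a Dirichlet eigenfunction of $\omega$. Then $-\Delta\chi=\lambda\chi$ for some $\lambda>0$. The function $\partial_t\chi\in V$ is an eigenfunction of the mixed problem, with the same eigenvalue. Hence \eqref{a1} gives
\[
\lambda\int_\Omega(u_1-u_2)\chi=-\int_\Omega\nabla Z\cdot\nabla\partial_t\chi=-\lambda\int_\Omega Z\,\partial_t\chi=\lambda\int_\Omega\partial_tZ\,\chi .
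\]
These functions $\chi$ span a dense subspace of $L^2(\Omega)$, so \eqref{prim} holds.

\noindent{\bf Step 2.} Fix $n$ and let $Z=G(w-\varphi_n(u_n))$. By Step 1, $\partial_tZ=u_n-u$. Since $\varphi_n$ is bounded and uniformly continuous, for every $\eps>0$ there is $M$ such that $|\varphi_n(s)-\varphi_n(s')|\le\eps+M|s-s'|$ for all $s,s'$. Using \eqref{a2} and $\varphi\ge\varphi_n$, we get, for $\psi\in V$ with $\psi\ge0$,
\[
\int_\Omega\nabla Z\cdot\nabla\psi\ge\int_\Omega(\varphi_n(u)-\varphi_n(u_n))\psi\ge-\int_\Omega(\eps+M|\partial_tZ|)\,\psi .
\]
Let $\zeta\in H^1_0(\omega)$ solve $-\Delta_{x'}\zeta=1$. As $\zeta$ does not depend on $t$, the function $Y=-Z-\eps\zeta\in V$ satisfies
\[
\int_\Omega\nabla Y\cdot\nabla\psi\le M\int_\Omega|\nabla Y|\,\psi\qquad\forall\psi\in V,\ \psi\ge0 .
\]

\noindent{\bf Step 3.} We show that $Y\le0$ by the usual proof of the weak maximum principle \cite[Theorem 8.1]{GT}. Otherwise, for $0<c<\operatorname{ess\,sup}Y$, take $\psi=Y_c=(Y-c)^+$ and set $E_c=\{Y>c,\ \nabla Y\ne0\}$. Since $V\subset L^\ell(\Omega)$ for some $\ell>2$,
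\[
\|Y_c\|_V^2\le M\|Y_c\|_V\|Y_c\|_{L^2(E_c)}\le CM\,|E_c|^{1/2-1/\ell}\,\|Y_c\|_V^2 .
\]
So $|E_c|$ is bounded away from zero. But $|E_c|\to0$ as $c$ increases to $\operatorname{ess\,sup}Y$, because $\nabla Y=0$ a.e.\ on each level set of $Y$. Hence $Y\le0$, and letting $\eps\to0$ gives $Z\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{select}]
Set $w_n=\varphi_n(u_n)$. If a subsequence of $w_n$ is bounded in $V'$, then a further subsequence of $(u_n,w_n)$ converges weakly, with $u_n$ converging a.e. The limit satisfies \eqref{a1}, and it satisfies \eqref{a2} by Fatou's lemma. It is thus admissible, which proves (i).

Let now $(u,w)$ be admissible. Since $w_n\ge0$, Lemma \ref{comp} gives
\[
\|w_n\|_{V'}^2=\langle w_n,Gw_n\rangle\le\langle w_n,Gw\rangle\le\|w_n\|_{V'}\|w\|_{V'},
\]
so that
\begin{equation}\label{norm}
\|w_n\|_{V'}\le\|w\|_{V'} .
\end{equation}
Hence $(u_n,w_n)$ is bounded. Each weak cluster point $(u^*,w^*)$ is admissible and, by Lemma \ref{comp}, satisfies $Gw^*\le Gw$ for every admissible pair. This property determines $w^*$, and $w^*$ determines $u^*$ by \eqref{prim}. Therefore the whole sequence converges weakly. By \eqref{norm} with $w=w^*$, the convergence of $w_n$ is strong.

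Finally $h_j(u_n)\rightharpoonup h_j(u^*)$ in $\huz$, while $\varphi_n(u_n)h_j(u_n)$ is uniformly bounded and converges in measure. Thus
\[
\langle w^*,h_j(u^*)\rangle=\lim_n\int_\Omega\varphi_n(u_n)h_j(u_n)=\int_\Omega\varphi(u^*)h_j(u^*).
\]
For $\nu^*=w^*-\varphi(u^*)$ this reads $\int h_j(u^*)\,d\nu^*=0$. We conclude by letting $j\to\infty$.
\end{proof}

\section{Existence of solutions}

In this section $\varphi(s)=|s|^{-\gamma}$.

\begin{theorem}[{\bf Existence}]\label{exist}
Assume \eqref{cyl}. Let $2\le p\le\infty$ and $q\in\{1,2\}$, and assume that
\begin{equation}\label{sub}
\gamma\,\big(1+q(1-2/p)\big)<1 .
\end{equation}
Then there exist $g\in L^p(\Omega)^N$ and $u\in\huz$ such that $\varphi(u)\in L^q(\Omega)\cap V'$ and $(u,\varphi(u))$ is admissible. If $q=2$, then $u$ is a weak solution of \eqref{pb}.
\end{theorem}

The main point is to find, in the plane, a function $v$ which passes from positive to negative values and for which $|v|^{-\gamma}e_1$ is divergence free up to a field in $L^p$. We will write $|v|^{-\gamma}=\partial_y\Psi$ and require $\partial_t\Psi\in L^p$.

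\subsection{Profiles and transitions}

Since $q\le p$, condition \eqref{sub} implies
\begin{equation}\label{sub2}
\gamma<1\qquad\text{and}\qquad q\gamma(1-1/p)<1 .
\end{equation}
We can therefore fix $\beta\in(0,1]$ such that $q\gamma\beta<1$, with $\beta>1-1/p$ if $p<\infty$ and $\beta=1$ if $p=\infty$. Set
\[
b(y)=(y(1-y))^\beta,\qquad m=\int_0^1b^{-\gamma}\,dy,\qquad\theta=\frac{1+\gamma}2<1,\qquad\Psi_f(y)=\int_0^y|f|^{-\gamma}.
\]
A \emph{profile} is a function $f\in W^{1,p}(0,1)$ such that $f(0)=f(1)=0$, the functions $|f|^{-q\gamma}$ and $|f|^{-\theta}$ are integrable, and $\Psi_f(1)=m$. Both $b$ and $-b$ are profiles.

\begin{defin}
Let $f_0,f_1$ be profiles and let $Q=(t_0,t_1)\times(0,1)$. A \emph{transition} from $f_0$ to $f_1$ on $Q$ is a pair $(v,\Psi)\in W^{1,p}(Q)\times W^{1,1}(Q)$, with $\partial_t\Psi\in L^p(Q)$ and $\partial_y\Psi\in L^q(Q)$, whose traces are
\[
(f_i,\Psi_{f_i})\text{ on }\{t=t_i\},\qquad(0,0)\text{ on }\{y=0\},\qquad(0,m)\text{ on }\{y=1\}.
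\]
The transition is \emph{exact} if $\partial_y\Psi=|v|^{-\gamma}$ a.e.\ in $Q$.
\end{defin}

Zeros can be created or removed, as long as no sign is reversed.

\begin{lemma}\label{move}
If $f_0,f_1$ are profiles with $f_0f_1\ge0$, there is an exact transition from $f_0$ to $f_1$ on any $Q$.
\end{lemma}

\begin{proof}
Let $f_s=(1-s)f_0+sf_1$ for $0\le s\le1$. Since $|f_s|=(1-s)|f_0|+s|f_1|$, we have
\[
|f_s|^{-\gamma}\le|f_0|^{-\gamma}+|f_1|^{-\gamma},\qquad|f_s|^2\ge s(1-s)|f_0f_1| .
\]
Hence $\Psi_{f_s}(y)$ is continuous in $s\in[0,1]$. As $1+\gamma=2\theta$, we also have, for $0<s<1$,
\[
|\partial_s\Psi_{f_s}(y)|\le\gamma\,(s(1-s))^{-\theta}\int_0^1(|f_0|+|f_1|)\,|f_0f_1|^{-\theta}\le C\,(s(1-s))^{-\theta}.
\]
The last integral is finite because $|f_0|^{1-\theta}$ and $|f_1|^{1-\theta}$ are bounded.

Since $\theta<1$, there are $c>0$ and an increasing $C^1$ bijection $s:[t_0,t_1]\to[0,1]$ with $s'=c\,(s(1-s))^\theta$. Then $\Psi_{f_{s(t)}}(y)$ is Lipschitz in $t$, uniformly in $y$. The function
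\[
\lambda(t)=\big(\Psi_{f_{s(t)}}(1)/m\big)^{1/\gamma}
\]
is Lipschitz, is bounded away from zero, and equals $1$ at $t_0$ and $t_1$. The pair $v=\lambda f_{s(t)}$, $\Psi=\lambda^{-\gamma}\Psi_{f_{s(t)}}$ is the required transition.
\end{proof}

\subsection{Reversing the sign}

\begin{proposition}\label{flip}
Assume \eqref{sub}. Then there is an exact transition from $b$ to $-b$ on $S=(0,1)^2$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: Choice of the scales.} By \eqref{sub} and \eqref{sub2} we can choose $\sigma>q\gamma$ such that $\sigma(1-1/p)<1$ and $\gamma+\sigma(1-2/p)<1$. The last inequality allows us to choose $\rho$ with
\[
\gamma+\sigma(1-1/p)<\rho<1+\sigma/p .
\]
For an integer $J\ge3$ set
\[
\eps=(2/J)^{1/\gamma},\qquad\tau=\eps^\sigma,\qquad K=\lceil\eps^{\gamma-\rho}\rceil,\qquad r=\frac1{JK}.
\]
Then $\eps^\rho/4\le r\le\eps^\rho/2$. Consider the five numbers
\begin{equation}\label{five}
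J\tau,\qquad\tau^{1/p}\,\frac\eps\tau,\qquad\tau^{1/p}\,\frac\eps r,\qquad\tau^{1/p}\,\frac{r\eps^{-\gamma}}\tau,\qquad\tau^{1/q}\,\eps^{-\gamma}.
\end{equation}
Up to bounded factors they are powers of $\eps$, with the positive exponents
\[
\sigma-\gamma,\qquad1-\sigma(1-1/p),\qquad1+\sigma/p-\rho,\qquad\rho-\gamma-\sigma(1-1/p),\qquad\sigma/q-\gamma .
\]
We fix $J$ so large that the five numbers \eqref{five} are at most $1/2$.

\noindent{\bf Step 2: Intermediate profiles.} For an interval $I=(c,c')$, let $b_I(y)=b((y-c)/(c'-c))$ on $I$ and $b_I=0$ elsewhere. Then $\int_Ib_I^{-\gamma}=m|I|$. For $1\le j\le J$, divide $((j-1)/J,j/J)$ into $K$ intervals $I_{j,k}=(y_{j,k},y_{j,k}+r)$. Define $\lambda$ by $\lambda^{-\gamma}(1-1/J)=1/2$, and set
\[
f_j^\pm=-\lambda\,b_{(0,(j-1)/J)}\pm\eps\sum_{k=1}^Kb_{I_{j,k}}+\lambda\,b_{(j/J,1)},
\]
where terms with an empty interval are omitted. Since $\eps^{-\gamma}/J=1/2$, these functions are profiles. Moreover $\Psi_{f_j^+}=\Psi_{f_j^-}$, and
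\begin{equation}\label{signs}
b\,f_1^+\ge0,\qquad f_j^-f_{j+1}^+\ge0\quad(j<J),\qquad f_J^-\,(-b)\ge0 .
\end{equation}

\noindent{\bf Step 3: A map on transitions.} Let $\mathcal X$ be the set of all transitions from $b$ to $-b$ on $S$, exact or not. It contains $((1-2t)b,\Psi_b)$. We give it the distance obtained by applying
\[
\|\partial_tv\|_{L^p}+\|\partial_yv\|_{L^p}+\|\partial_t\Psi\|_{L^p}+\|\partial_y\Psi\|_{L^q}
\]
to the difference of two pairs. By Poincar\'e's inequality, $\mathcal X$ is complete.

Since $J\tau\le1/2$, we can choose disjoint intervals $[t_j,t_j+\tau]\subset(0,1)$ with $t_1<\dots<t_J$. On the $J+1$ complementary intervals we fix, once and for all, exact transitions
\[
\text{from $b$ to $f_1^+$},\qquad\text{from $f_j^-$ to $f_{j+1}^+$}\quad(j<J),\qquad\text{from $f_J^-$ to $-b$}.
\]
They exist by Lemma \ref{move} and \eqref{signs}.

Given $(v,\Psi)\in\mathcal X$, define $\mathcal T(v,\Psi)$ to be equal to these fixed transitions on the complementary intervals. For $t_j<t<t_j+\tau$, let it be equal to $(f_j^+,\Psi_{f_j^+})$ outside the cells $C_{j,k}=(t_j,t_j+\tau)\times I_{j,k}$, and to
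\[
\Big(\eps\,v(\hat t,\hat y),\ \ \Psi_{f_j^+}(y_{j,k})+r\eps^{-\gamma}\,\Psi(\hat t,\hat y)\Big),\qquad\hat t=\frac{t-t_j}\tau,\quad\hat y=\frac{y-y_{j,k}}r,
\]
in $C_{j,k}$. For $y\in\overline{I_{j,k}}$ we have
\[
\Psi_{f_j^+}(y)=\Psi_{f_j^+}(y_{j,k})+r\eps^{-\gamma}\Psi_b(\hat y).
\]
Therefore the traces agree across all the interfaces, and on $(t_j,t_j+\tau)\times(0,1)$ we obtain a transition from $f_j^+$ to $f_j^-$. Thus $\mathcal T$ maps $\mathcal X$ into itself.

\noindent{\bf Step 4: The fixed point.} Two images under $\mathcal T$ differ only in the cells, whose total area is $JK\tau r=\tau$. By a change of variables, $\mathcal T$ multiplies the four norms which define the distance by the last four numbers in \eqref{five}, respectively. So $\mathcal T$ is a contraction, and it has a fixed point $(v,\Psi)$.

Let $E\subset S$ be the set where $\partial_y\Psi\ne|v|^{-\gamma}$. Its part outside the cells is null. In each cell, both $\partial_y\Psi$ and $|v|^{-\gamma}$ are rescaled copies of themselves multiplied by $\eps^{-\gamma}$, so that $E\cap C_{j,k}$ is a rescaled copy of $E$. Hence $|E|=\tau|E|$, and $|E|=0$.
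\end{proof}

\subsection{The boundary conditions}

\begin{proof}[Proof of Theorem \ref{exist}]
\noindent{\bf Step 1: The middle part.} Choose $y_0,y_1$ such that $\overline\omega\subset\{y_0<y<y_1\}$. Rescale the pair given by Proposition \ref{flip} to $(L/3,2L/3)\times(y_0,y_1)$, multiplying $\Psi$ by $y_1-y_0$. We keep the notation $v,\Psi,b$, and regard $v$ and $\Psi$ as functions on $\Omega_0=(L/3,2L/3)\times\omega$. Extend $\Psi$ to $\Omega$ by its traces, independently of $t$ on each side of $\Omega_0$. Then $\Psi$ is bounded, $\partial_t\Psi\in L^p(\Omega)$ and $\partial_y\Psi\in L^q(\Omega)$. Moreover $\partial_y\Psi=|v|^{-\gamma}$ in $\Omega_0$, while $\partial_y\Psi=b^{-\gamma}$ and $\partial_t\Psi=0$ outside $\Omega_0$.

Let $d=\operatorname{dist}(x',\partial\omega)^\beta$. Since $\omega$ is Lipschitz, the choice of $\beta$ gives $d\in W^{1,p}(\omega)\cap H^1_0(\omega)$ and $d^{-\gamma}\in L^q(\omega)$. Define, for $s\in\re$ and $c\ge0$,
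\[
H(s,c)=\operatorname{sign}(s)\,\big(|s|^{-\gamma}+c^{-\gamma}\big)^{-1/\gamma},\qquad H(s,c)=0\ \text{ if }sc=0.
\]
This function is $1$-Lipschitz in each variable, and $|H(s,c)|\le c$. In $\Omega_0$ we set $u=H(v,d)$. Then $u\in W^{1,p}(\Omega_0)$ and $\varphi(u)=\partial_y\Psi+d^{-\gamma}$. The traces of $u$ at $t=L/3$ and $t=2L/3$ are $a$ and $-a$, where
\[
a=H(b,d)\in W^{1,p}(\omega),\qquad0<a\le d,\qquad a^{-\gamma}=b^{-\gamma}+d^{-\gamma}.
\]

\noindent{\bf Step 2: Two boundary layers.} Let $\kappa=3\|a\|_{L^\infty}/L$. For $0<c\le\|a\|_{L^\infty}$ and $0\le\xi\le c$, set
\[
\Theta(\xi,c)=\int_0^\xi\frac{ds}{s^{-\gamma}-c^{-\gamma}+\kappa},
\]
so that $\Theta(c,c)\le c/\kappa\le L/3$. Let $U(\cdot,c)$ be the inverse of $\Theta(\cdot,c)$, continued by the value $c$ for $t\ge\Theta(c,c)$. Then $U(0,c)=0$, $U(L/3,c)=c$, and
\begin{equation}\label{layer}
\partial_tU=\varphi(U)-c^{-\gamma}+\kappa\one_{\{U<c\}},\qquad\int_0^{L/3}|\partial_tU|^2dt\le\int_0^c(s^{-\gamma}+\kappa)\,ds\le C .
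\end{equation}
For $\delta>0$, the monotonicity and the convexity of $s^{-\gamma}$ give
\[
\Theta(\xi,c+\delta)\le\Theta(\xi,c)\le\Theta(\xi+\delta,c+\delta).
\]
Hence $U(t,c)\le U(t,c+\delta)\le U(t,c)+\delta$, that is, $U$ is $1$-Lipschitz in $c$. Set
\[
u=U(t,a(x'))\ \text{ for }t<L/3,\qquad u=-U(L-t,a(x'))\ \text{ for }t>2L/3 .
\]
Outside $\Omega_0$ we have $|\nabla_{x'}u|\le|\nabla a|$ and $\partial_tu\in L^2$. The traces match at $t=L/3$ and $t=2L/3$. Since $|u|\le d$ and $u=0$ at $t=0$ and $t=L$, we conclude that $u\in\huz$.

\noindent{\bf Step 3: The equation.} Define $\ell\in L^2(\Omega)$ by $\ell=0$ in $\Omega_0$ and $\ell=\partial_tu-\kappa\one_{\{|u|<a\}}$ elsewhere. By Step 1 and \eqref{layer},
\begin{equation}\label{dec}
\varphi(u)=\partial_y\Psi+d^{-\gamma}+\ell\quad\text{in }\Omega .
\end{equation}
In particular $\varphi(u)\in L^q(\Omega)$. Set
\[
g=\nabla u-\ell\,e_1-\partial_t\Psi\,e_2 .
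\]
In $\Omega_0$ we have $g=\nabla u-\partial_t\Psi\,e_2$, and elsewhere $g=(\kappa\one_{\{|u|<a\}},\nabla_{x'}u)$. Therefore $g\in L^p(\Omega)^N$.

By Hardy's inequality in $\omega$, we have $d^{-\gamma}\in V'$. For Lipschitz functions $\psi$ which vanish near the lateral boundary,
\[
\int_\Omega\partial_y\Psi\,\psi=-\int_\Omega\Psi\,\partial_y\psi.
\]
As $\partial_y\Psi\ge0$, applying this to $|\psi|$ gives $\int_\Omega|\partial_y\Psi\,\psi|\le C\|\psi\|_V$. The formula thus extends to all $\psi\in V$ by density. So $\varphi(u)\in V'$, and \eqref{a2} holds with equality for $w=\varphi(u)$.

Let $\chi\in\huz$ with $\partial_t\chi\in V$. Then $\int_\Omega d^{-\gamma}\partial_t\chi=0$, and
\[
\int_\Omega\partial_y\Psi\,\partial_t\chi=-\int_\Omega\Psi\,\partial_y\partial_t\chi=\int_\Omega\partial_t\Psi\,\partial_y\chi .
\]
By \eqref{dec} we get
\[
\int_\Omega\varphi(u)\,\partial_t\chi=\int_\Omega(\ell\,\partial_t\chi+\partial_t\Psi\,\partial_y\chi)=\int_\Omega(\nabla u-g)\cdot\nabla\chi,
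\]
which is \eqref{a1}. If $q=2$, this identity extends to all $\chi\in\huz$ by density, and $u$ is a weak solution.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $\gamma(3-4/p)\ge1$, Theorem \ref{nonex} excludes weak solutions for every $g\in L^p(\Omega)^N$. If $\gamma(3-4/p)<1$, Theorem \ref{exist} with $q=2$ provides a datum and a weak solution. This proves (i).

If $\gamma(2-2/p)\ge1$, Theorem \ref{collapse} gives $u_n\rightharpoonup0$, and the convergence is strong by \eqref{energy}. If $\gamma(2-2/p)<1$, Theorem \ref{exist} with $q=1$ provides $g\in L^p(\Omega)^N$ with an admissible pair. The truncations are approximations from below. By Theorem \ref{select}, the whole sequence $u_n$ then converges weakly to $u^*$, and $u^*\ne0$ a.e. This proves (ii). \qed

\medskip
For $p>2$ the two thresholds are distinct, and between them the one-dimensional alternative fails.

\begin{corollary}
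In the setting of Theorem \ref{main}, let $2<p\le\infty$ and
\[
\frac1{3-4/p}\le\gamma<\frac1{2-2/p}.
\]
Then there exists $g\in L^p(\Omega)^N$ for which \eqref{pb} has no weak solution, although for every approximation of $\varphi$ from below the solutions $u_n$ converge weakly in $\huz$ to one and the same function, which is different from zero almost everywhere.
\end{corollary}

\begin{proof}
Take $g$ from Theorem \ref{exist} with $q=1$, and apply Theorems \ref{nonex} and \ref{select}.
\end{proof}

\end{document}
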